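\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\K}{\mathbb{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ct}{\operatorname{cot}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[The homotopy theory of Lie bialgebras]{The homotopy theory of Lie bialgebras and involutive Lie bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a rectification theorem for homotopy Lie bialgebras and for $IBL_\infty$-algebras over a field of characteristic zero, with no assumption of conilpotence or boundedness. After localization at quasi-isomorphisms, strict differential graded structures form the same $\infty$-category as the homotopy structures which satisfy a finiteness condition on the outputs of their operations. This condition can be dropped when the homology is finite dimensional, but not in general. We first treat Lie coalgebras, by attaching cells dual to Lie algebras of formal vector fields. We then pass to bialgebras by free Lie algebra constructions. The same cells make the involutivity relation inert.

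\textit{AMS}: 17B62; 18M85; 18N70.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper determines how much of the homotopy theory of Lie bialgebras is seen by strict differential graded (dg) objects. Yalin \cite{Ya} constructed a model category of bialgebras over a pair of operads in distribution, which includes Lie bialgebras. He works with positively graded complexes, where every coalgebra is conilpotent and is the union of its finite dimensional subcoalgebras. This leaves out Drinfeld's Lie bialgebras \cite{Dr}, which live in degree zero and are rarely conilpotent. It also leaves out the involutive Lie bialgebras of string topology, whose extra relation $[-,-]\circ\delta=0$ is not a distributive law.

On the other hand, homotopy transfer and geometry produce structures whose relations hold only up to coherent homotopies. These are homotopy Lie bialgebras \cite{Kr,Va} and $IBL_\infty$-algebras \cite{CFL}. For algebras over an operad, the strict and the homotopy theories agree by the bar-cobar rectification \cite{LV}. Hoffbeck, Leray and Vallette \cite{HLV2} stress that this procedure is unavailable for operations with several outputs, because there are no free objects. We show that rectification nevertheless holds for Lie bialgebras and for involutive Lie bialgebras.

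Throughout, \emph{gebra} refers to one of three types: Lie coalgebra, Lie bialgebra, or involutive Lie bialgebra. A homotopy gebra $A$ has operations $p_{m,n,g}$ with $m$ outputs, $n$ inputs and genus $g$. We call $A$ \emph{finitary} if, once the inputs and the genus are fixed, the outputs for all $m$ together involve only a finite dimensional subspace of $A$. Finitary $\infty$-morphisms are defined in the same way. For example, $A$ is finitary if it is finite dimensional, or if the sum over $m$ is finite for given inputs and genus. In particular, every strict gebra is finitary.

\begin{thm}\label{A}
For each of the three types, the inclusion of the category of all dg gebras into the category of finitary homotopy gebras and finitary $\infty$-morphisms becomes an equivalence of $\infty$-categories when ($\infty$-)quasi-isomorphisms are inverted.
\end{thm}

Call a graded vector space \emph{small} if it is finite dimensional, or if it is finite dimensional in each degree and zero in negative degrees. When the homology is small, no condition on the operations is needed.

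\begin{thm}\label{B}
For each of the three types, the inclusion of the category of dg gebras with small homology into the category of all homotopy gebras with small homology, with all $\infty$-morphisms, becomes an equivalence of $\infty$-categories when ($\infty$-)quasi-isomorphisms are inverted.
\end{thm}

The inverse equivalences come from actual rectification functors. For instance, every finite dimensional homotopy Lie bialgebra or $IBL_\infty$-algebra is $\infty$-quasi-isomorphic to a strict one, which is unique up to a zigzag of strict quasi-isomorphisms. Constructions on strict objects can then be applied to homotopy ones. Thus the Etingof--Kazhdan functor \cite{EK} quantizes the homotopy Lie bialgebras of both theorems by strict dg Hopf algebras.

Our strict models are in general unbounded and not locally finite. The next result shows that a finiteness hypothesis is necessary, and that local finiteness has to be given up.

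\begin{thm}\label{C}
For each of the three types:

(i) there is a homotopy gebra concentrated in degrees $1$ and $2$ which is not $\infty$-quasi-isomorphic to any dg gebra;

(ii) there is a homotopy gebra of dimension four which is not $\infty$-quasi-isomorphic to any dg gebra whose underlying dg Lie coalgebra is a union of finite dimensional ones.
\end{thm}

Let us compare these statements with earlier work. The bar-cobar duality between \emph{conilpotent} Lie bialgebras and Gerstenhaber algebras appears in work of Tamarkin \cite{Ta} and Safronov \cite{Sa}; see Ginot and Yalin \cite{GY} for the associative analogue. Hess, K\k{e}dziorek, Riehl and Shipley \cite{HKRS} construct model structures on associative bialgebras without conilpotence, but do not compare them with homotopy bialgebras. Petersen, Roca i Lucio and Yalin \cite{PRY} prove that coalgebras over a \emph{cofibrant} operad model homotopy coherent coalgebras. Similarly, the zigzags of \cite{HLV2} consist of gebras over a cofibrant properad. Our theorems concern the further step from a cofibrant resolution to the strict relations. In the involutive case they appear to be new even for nilpotent structures. We do not treat associative bialgebras.

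The proofs go as follows. A homotopy Lie coalgebra is a differential on a power series algebra $G$. We consider the terminal dg Lie coalgebra $BG$ with a twisting morphism to $G$. It is a Lie version of the non-conilpotent bar construction of Anel--Joyal \cite{AJ} and Guan--Lazarev \cite{GL}. The main point is to compute its homology. An element of a Lie coalgebra need not lie in a finite dimensional subcoalgebra \cite{Mi}. It does, however, come from the formal vector fields on a finite dimensional space, by the realization method of Guillemin and Sternberg \cite{GS,Gu,Bl}. We kill unwanted homology classes by enlarging this space. Lie bialgebras are then handled with the free Lie algebra functor on coalgebras, as in \cite{Ya}. Finally, the cells that we attach make the involutivity relations strongly free in the sense of Anick \cite{An}. Imposing these relations strictly therefore does not change the homology.

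\textit{Organization}: section 1 fixes the definitions. Sections 2, 3 and 4 prove Theorems \ref{A} and \ref{B} for Lie coalgebras, Lie bialgebras and involutive Lie bialgebras respectively. All three rest on Proposition \ref{key}. Section 5 proves Theorem \ref{C}.

\section{Recollections}

We work over a field $\K$ of characteristic zero. Complexes are $\mathbb{Z}$-graded, differentials have degree $-1$, and the suspension $s$ raises degrees by one. Duals and products are taken in graded vector spaces, and elements are homogeneous.

\subsection{Formal algebras}

For a graded vector space $V$, let $\widehat S(V)=\prod_{m\geq0}S^m(V)$. Let $S^f(V)\subset\widehat S(V)$ be the union of the $\widehat S(V')$ over the finite dimensional subspaces $V'\subset V$. If $H$ is small, then $S^f(s^{-1}H)=\widehat S(s^{-1}H)$. Indeed, when $H$ is non-negatively graded, the finitely many generators of negative degree are odd, so only finitely many generators occur in the monomials of a given degree.

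We treat two settings at once. In the \emph{finitary setting}, which leads to Theorem \ref{A}, we put $\Sy=S^f$. In the \emph{complete setting}, which leads to Theorem \ref{B}, we put $\Sy=\widehat S$. We write $\m^k\subset\Sy(V)$ for the ideal of series of order at least $k$, and $\m=\m^1$. All morphisms and operations are continuous for this filtration.

\begin{defn}
(1) A \emph{formal algebra} is an algebra $G=\Sy(V)$ with a square-zero derivation $d$ of degree $-1$ such that $d\m\subset\m$. Morphisms are dg algebra maps preserving $\m$. We put $\ct(G)=s(\m/\m^2)$. A morphism is a \emph{weak equivalence} if it induces a quasi-isomorphism on $\ct$.

(2) A \emph{formal Gerstenhaber algebra} has in addition a biderivation $[-,-]$ of degree $1$, with values in $\m$, which makes $s\m$ a dg Lie algebra.

(3) A \emph{formal BV algebra} is a formal algebra with an operator $\Delta:G\to\m$ of degree $1$ and order at most two, such that $\Delta1=0$, $\Delta^2=0$ and $d\Delta+\Delta d=0$. Its bracket is $[a,b]=\Delta(ab)-\Delta(a)b-(-1)^{|a|}a\Delta(b)$.
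\end{defn}

A dg Lie coalgebra structure $(C,d,\delta)$ is the same as a differential on
\[
R(C)=\Sy(s^{-1}C)
\]
which sends the generators into $S^1\oplus S^2$. A morphism $R(C)\to G$ is called a \emph{twisting morphism}. Equivalently, it is a Maurer--Cartan element $\tau$ of the convolution Lie algebra $\Hom(C,\m)$. It induces a chain map $C\to\ct(G)$. Colimits of dg Lie coalgebras are computed in complexes, and compatible twisting morphisms glue along them.

If $L$ is a dg Lie bialgebra, its bracket makes $R(L)$ a formal Gerstenhaber algebra. Let $\Delta_0$ be the Chevalley--Eilenberg boundary of $R(L)$, that is, the operator of order two which has this bracket and vanishes on $\K\oplus s^{-1}L$. Then $d\Delta_0+\Delta_0d$ is a derivation, given on generators by a nonzero multiple of $[-,-]\circ\delta$. So $(R(L),\Delta_0)$ is a formal BV algebra exactly when $L$ is involutive.

More generally, let $M$ be a graded Lie algebra with a square-zero derivation $\theta$ of degree $1$. Extending $\theta$ to a derivation of $R(M)$, we get a BV operator $\Delta=\Delta_0+\theta$. We use the word \emph{graded} when no differential is given. A derivation of the product is \emph{compatible} if it is a derivation of the bracket or, in the BV case, if it commutes with $\Delta$ in the graded sense. The symbol $*$ denotes coproducts.

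\begin{lem}\label{free}
Let $W$ be a graded vector space. Put $M'=M*\Lie(W)$ in the Gerstenhaber case and $M'=M*\Lie(W\oplus\theta W)$ in the BV case. A morphism of graded formal Gerstenhaber (resp. BV) algebras $R(M)\to G$ extends uniquely to $R(M')$, with arbitrarily prescribed values $s^{-1}W\to\m$. The same holds for compatible derivations of degree $-1$.
\end{lem}

\begin{proof}
Such a morphism is the same as a Lie algebra map $M\to s\m$, which in the BV case intertwines $\theta$ and $\Delta$. This gives the first assertion. A compatible derivation $d$ is the same as a morphism $1+\epsilon d$ to the algebra obtained by adjoining a central parameter $\epsilon$ of degree $1$. This gives the second.
\end{proof}

\subsection{Homotopy gebras}

Let $V=s^{-1}A$ and $V'=s^{-1}A'$. A \emph{series} $f$ from $A$ to $A'$ is a family of maps
\[
f_{m,n,g}:S^n(V)\to S^m(V'),\qquad m,n\geq1,\quad g\geq0,
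\]
of degree $2(n+g-1)$. We put $f_{n,g}=\sum_mf_{m,n,g}$, and we call $f$ \emph{finitary} if each $f_{n,g}$ takes values in $S^f(V')$.

The composite $f'\circ f$ is the sum over connected two-level graphs, with vertices labelled by $f$ on the input level and by $f'$ on the output level. The genus of a graph is its first Betti number plus the genera of its vertices. Equivalently, let $\hbar$ have degree $-2$, and let $e^f$ be the exponential of $\sum\hbar^{n+g-1}f_{n,g}$ for the convolution product. Then $e^{f'\circ f}=e^{f'}e^f$, see \cite{CFL}.

Finitary series are closed under composition. Indeed, fix $n$ inputs and a genus $g$. The input level has at most $n$ vertices, of genus at most $g$, so their outputs lie in a fixed finite dimensional space. Each vertex of the output level has genus at most $g$ and at most $n+g$ inputs, all taken from this space.

For involutive Lie bialgebras we use all the components. For Lie bialgebras we keep only those with $g=0$, and for Lie coalgebras only those with $(n,g)=(1,0)$. Both truncations are compatible with composition. In the finitary setting all series are required to be finitary. Let $\epsilon,\epsilon'$ be parameters of degree $1$.

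\begin{defn}
A \emph{homotopy gebra} is a graded vector space $A$ with a family $p=(p_{m,n,g})$ such that $u_p(\epsilon)=\id+\epsilon p$ is a series satisfying
\[
u_p(\epsilon)\circ u_p(\epsilon')=u_p(\epsilon+\epsilon').
\]
An \emph{$\infty$-morphism} $(A,p)\to(A',p')$ is a series $f$ with $u_{p'}(\epsilon)\circ f=f\circ u_p(\epsilon)$. It is an \emph{$\infty$-quasi-isomorphism} if $f_{1,1,0}$ is a quasi-isomorphism for the differentials $p_{1,1,0}$ and $p'_{1,1,0}$.
\end{defn}

In the involutive case $e^{u_p(\epsilon)}=1+\epsilon\hat p$, and the two equations read $\hat p^2=0$ and $\hat p'e^f=e^f\hat p$, as in \cite{CFL}. In all three cases we recover the gebras over the minimal resolution of the relevant properad \cite{Va,CMW}, with the $\infty$-morphisms of \cite{HLV1}.

Homotopy Lie coalgebras are the same as formal algebras. Formal Gerstenhaber (resp. BV) algebras are the homotopy (resp. homotopy involutive) Lie bialgebras with $p_{n,g}=0$ for $n+g\geq3$. Their morphisms are the $\infty$-morphisms whose only component is $f_{1,0}$.

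Write $f\circ u_p(\epsilon)=f+\epsilon\,(f\triangleright p)$. When the target is a formal BV algebra, the equation of an $\infty$-morphism becomes
\begin{equation}\label{MC}
df_{n,g}(v)+\Delta f_{n,g-1}(v)+\frac12\sum\pm\bigl[f_{|I|,g_1}(v_I),f_{|J|,g_2}(v_J)\bigr]=(f\triangleright p)_{n,g}(v).
\end{equation}
Here $v=v_1\cdots v_n$, the signs are Koszul signs, and the sum runs over $g_1+g_2=g$ and over decompositions $I\sqcup J=\{1,\dots,n\}$ into nonempty subsets. For a formal Gerstenhaber algebra, take $g=0$ and omit $\Delta$.

\begin{rem}
We give degree zero to the bracket and the cobracket. The proofs are unchanged if the bracket has another even degree, as in \cite{CFL}. Only the degrees of $\hbar$, $\Delta$ and $\theta$ are modified, by even integers.
\end{rem}

\subsection{Localizations}

For each type we have functors
\begin{equation}\label{chain}
\mathcal{S}\xrightarrow{\ R\ }\mathcal{F}\longrightarrow\mathcal{H}.
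\end{equation}
Here $\mathcal S$ is the category of dg gebras, $\mathcal F$ is the corresponding category of formal, formal Gerstenhaber or formal BV algebras, and $\mathcal H$ is the category of homotopy gebras with $\infty$-morphisms. Both functors preserve and reflect weak equivalences.

In the finitary setting we call every object \emph{admissible}. In the complete setting an object is admissible if its homology is small; for $G\in\mathcal F$ this refers to $\ct(G)$.

A functor preserving weak equivalences is a \emph{homotopy equivalence} if it has an inverse, also preserving weak equivalences, up to zigzags of natural weak equivalences. It then induces an equivalence of $\infty$-categorical localizations \cite{BK}. To prove Theorems \ref{A} and \ref{B}, we show that both functors in \eqref{chain} are homotopy equivalences between the full subcategories of admissible objects.

\section{The homotopy theory of Lie coalgebras}

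For Lie coalgebras we have $\mathcal F=\mathcal H$, so the main theorems reduce to the following statement.

\begin{thm}\label{coalg}
The functor $R$ from dg Lie coalgebras to formal algebras has a right adjoint $B$. The counit $R(BG)\to G$ is a weak equivalence for every admissible $G$. Consequently $R$ is a homotopy equivalence on admissible objects.
\end{thm}

The usual conilpotent bar construction does not have this property. If $G$ is the Chevalley--Eilenberg algebra of $\mathfrak{sl}_2$, its conilpotent bar construction has one-dimensional homology, whereas $\ct(G)=\mathfrak{sl}_2^*$.

\subsection{The bar construction}

\begin{lem}\label{bar}
For every formal algebra $G$, the category of pairs $(C,\tau)$, where $C$ is a dg Lie coalgebra and $\tau$ is a twisting morphism to $G$, has a terminal object $BG$.
\end{lem}

\begin{proof}
Call a subcomplex $J\subset C$ \emph{null} if $\delta J\subset J\otimes C+C\otimes J$ and $\tau(J)=0$. A sum of null subcomplexes is null. Take the direct sum of a set of representatives of the pairs of at most countable dimension, and let $BG$ be its quotient by the largest null subcomplex. Then $BG$ has no nonzero null subcomplex.

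If $f,g:C\to BG$ are morphisms of pairs, the image of $f-g$ is null, so $f=g$. Every pair of countable dimension maps to $BG$. Every dg Lie coalgebra is a filtered union of subcoalgebras of countable dimension, and the maps from these glue by uniqueness.
\end{proof}

\subsection{Formal vector fields}

Let $Y$ be a finite dimensional graded vector space, and let $q$ be a differential making $\widehat S(Y)$ a formal algebra. We denote its linear part by $q_1$. Consider the dg Lie algebra of all derivations
\[
\mathfrak v(Y)=\prod_{n\geq0}\Hom(Y,S^n(Y)),
\]
with differential $[q,-]$. Constant terms are allowed. Each Taylor coefficient of a bracket depends on finitely many Taylor coefficients of its arguments. Hence $\mathfrak v(Y)$ is the dual of a dg Lie coalgebra
\[
\mathfrak c(Y)=\bigoplus_{n\geq0}\Hom(Y,S^n(Y))^*.
\]
Taking the constant term of $v(y)$, for $v\in\mathfrak v(Y)$, defines, with the Koszul signs, a chain map $e:(Y,q_1)\to\mathfrak c(Y)$.

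For a formal algebra $G$, put $G[[Y]]=\prod_nG\otimes S^n(Y)$. The convolution algebra $\Hom(\mathfrak c(Y),\m)$ consists of the $G$-linear derivations of $G[[Y]]$ with coefficients in $\m$. So the formula $D=d+q+\tau$ identifies the twisting morphisms from $\mathfrak c(Y)$ to $G$ with the differentials $D$ of the algebra $G[[Y]]$ which extend $d$ and reduce to $q$ modulo $\m$. Up to sign, $\tau(e(y))$ is the constant term of $Dy$, that is, its component in $G\otimes S^0(Y)$.

There is a relative version. Let $q'$ be a differential on $\widehat S(Y\oplus Z)$ as above, which extends $q$. The derivations preserving $\widehat S(Y)$ form the dual of a dg Lie coalgebra $\mathfrak c(Y,Z)$. Restriction of derivations is dual to an injection $\mathfrak c(Y)\to\mathfrak c(Y,Z)$, and $e$ extends to $Y\oplus Z$. Twisting morphisms from $\mathfrak c(Y,Z)$ correspond to the differentials on $G[[Y\oplus Z]]$ which extend $d$, reduce to $q'$ and preserve $G[[Y]]$.

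The next lemma is a dg form of the realization theorem of \cite{GS,Gu,Bl}.

\begin{lem}\label{real}
Let $z$ be a cycle in a dg Lie coalgebra $C$. There are a pair $(Y,q)$, a morphism $\rho:\mathfrak c(Y)\to C$ and a $q_1$-cycle $y\in Y$ such that $\rho(e(y))=z$.
\end{lem}

\begin{proof}
The dg Lie algebra $\mathfrak b=C^*$ acts on $C$ by contraction with $\delta$. Put $C_0=\K z+\mathfrak b\cdot z$ and $C_{k+1}=C_k+\mathfrak b\cdot C_k$. These spaces are finite dimensional, since each cobracket is a finite sum of tensors. Their annihilators $\mathfrak b_k$ satisfy $[\mathfrak b_{k+1},\mathfrak b]\subset\mathfrak b_k$. Moreover
\[
\mathfrak b_0=\{b\in\mathfrak b:\ b(z)=0,\ [b,\mathfrak b](z)=0\}
\]
is a dg Lie subalgebra, by the Jacobi identity and because $dz=0$.

Put $Y=C_0=(\mathfrak b/\mathfrak b_0)^*$. By the Poincar\'e--Birkhoff--Witt theorem, the dg coalgebra $U(\mathfrak b)/U(\mathfrak b)\mathfrak b_0$ is isomorphic to $S(\mathfrak b/\mathfrak b_0)$ as a graded coalgebra. Its dual is therefore a formal algebra $(\widehat S(Y),q)$, with $q_1$ induced by the differential of $C$. Left multiplication by $\mathfrak b$ gives a morphism of dg Lie algebras $\mathfrak b\to\mathfrak v(Y)$.

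Let $U_{\leq k}(\mathfrak b)$ be spanned by the products of at most $k$ elements. By induction on $k$ we have $\mathfrak b_kU_{\leq k}(\mathfrak b)\subset U(\mathfrak b)\mathfrak b_0$. So the Taylor coefficients of order $k$ of the action vanish on $\mathfrak b_k$, and hence belong to $C_k$. The morphism $\mathfrak b\to\mathfrak v(Y)$ is thus dual to a morphism $\rho:\mathfrak c(Y)\to C$. The action on the class of $1$ shows that $\rho e$ is, up to sign, the inclusion of $C_0$. We take $y=\pm z$.
\end{proof}

\subsection{Differential ideals and Koszul complexes}

In this subsection $G=S^f(V)$ is a finitary formal algebra. A \emph{partial coordinate system} is a finite family $\eta=(\eta_1,\dots,\eta_k)$ in $\m$ which is linearly independent modulo $\m^2$. By the inverse function theorem in finitely many variables, we can then write $G=S^f(\langle\eta\rangle\oplus X)$ for some subspace $X\subset V$.

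\begin{lem}\label{ideal}
Any finite family $\xi_1,\dots,\xi_r\in\m$ lies in a $d$-stable ideal generated by a partial coordinate system.
\end{lem}

\begin{proof}
Let $\Phi$ be the set of all $\xi_i$ and $d\xi_i$. Choose a partial coordinate system $\eta$ of minimal length such that $\Phi\subset\K[[\eta]]$. We show that the ideal $(\eta)$ is stable under $d$.

Expand $d\eta_j=\sum_\beta x^\beta a_{\beta,j}(\eta)$, where $x^\beta$ runs over the monomials in a basis of $X$. Put $v_\beta=\sum_ja_{\beta,j}\,\partial/\partial\eta_j$. For $\phi\in\Phi$ we have $d\phi=\sum_\beta x^\beta v_\beta(\phi)$. Since $d^2=0$, we also have $d\phi\in\K[[\eta]]$. Hence $v_\beta(\phi)=0$ for $\beta\neq0$.

Suppose that $(\eta)$ is not stable. Then $a_{\beta,j}(0)\neq0$ for some $\beta$ and $j$, and $\beta\neq0$ because $d\m\subset\m$. Put $t=\eta_j$ and $v=a_{\beta,j}^{-1}v_\beta$. Then $v(t)=1$ and $v(\Phi)=0$.

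If $t$ is even, set $\eta_i'=\sum_{n\geq0}(-t)^nv^n(\eta_i)/n!$ for $i\neq j$. In the coordinates $(t,\eta')$ of $\K[[\eta]]$ we have $v=\partial/\partial t$, so $\Phi\subset\K[[\eta']]$.

If $t$ is odd, set $\eta_i'=\eta_i-tv(\eta_i)$, so that $v(\eta_i')\in(t)$. Write $\phi=\phi_0(\eta')+t\phi_1(\eta')$. Then $0=v(\phi)\equiv\phi_1$ modulo $t$, and again $\Phi\subset\K[[\eta']]$.

Both cases contradict minimality.
\end{proof}

The following perturbation argument is of the kind used in homological reduction \cite{St}.

\begin{lem}\label{koszul}
Let $\eta$ be a partial coordinate system generating a $d$-stable ideal $I$. Let $w_j$ be new variables of degree $|\eta_j|+1$.

(i) There is a differential $D$ on $G[[w]]$ extending $d$, such that $Dw_j$ has constant term $\eta_j$.

(ii) Let $D_Y$ be a differential on $G[[Y]]$ extending $d$, such that the constant terms of $D_Y(Y)$ lie in $I$. There is a morphism of dg $G$-algebras $\psi:G[[Y]]\to G[[w]]$ such that the elements of $\psi(Y)$ have no constant term.
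\end{lem}

\begin{proof}
Let $\kappa=\sum\eta_j\,\partial/\partial w_j$. Its commutator with $\sum w_j\,\partial/\partial\eta_j$ counts the letters $\eta$ and $w$, and is invertible in positive order in $w$. So $\kappa$ is exact in positive order, and its image in order zero is $I$. Below, ``order'' always refers to the variables $w$.

(i) Start with the derivation $D$ which extends $d$ and sends $w_j$ to $\eta_j$. Suppose that all the $D^2w_j$ have order at least $n$, and let $r_j$ be their components of order $n$. If $n=0$, then $r_j=d\eta_j\in I$. If $n\geq1$, the derivation $D^2$ vanishes on $G$ and hence takes values of order at least $n$. The component of order $n-1$ of the identity $D(D^2w_j)=D^2(Dw_j)$ then gives $\kappa r_j=0$.

In both cases $r_j=\kappa b_j$ with $b_j$ of order $n+1$. Replace $Dw_j$ by $Dw_j-b_j$. This changes $D^2w_j$ by $-\kappa b_j$ plus terms of order at least $n+1$. The process converges to the required differential.

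(ii) Start with $\psi(Y)=0$. The defect $\Theta=D\psi-\psi D_Y$ is a $G$-linear derivation along $\psi$, and $D\Theta+\Theta D_Y=0$. Suppose that $\Theta(Y)$ has order at least $n$, and let $r:Y\to G\otimes S^n(w)$ be its component of order $n$. If $n=0$, then $r$ takes values in $I$ by hypothesis. If $n\geq1$, the identity above gives $\kappa r=0$. So $r=\kappa b$ with $b$ of order $n+1$. Replacing $\psi$ by $\psi-b$ on $Y$ raises the order of the defect, and the process converges.
\end{proof}

\subsection{Attaching cells, proof of Theorem \ref{coalg}}

The following property will be needed only in section 4.

\begin{defn}
A graded Lie coalgebra $W$ is \emph{regular} if there is $\lambda\in W^*$ of degree zero such that $(\lambda\otimes\id)\circ\delta:W\to W$ is injective.
\end{defn}

\begin{prop}\label{key}
Let $G$ be an admissible formal algebra, $C$ any dg Lie coalgebra and $\tau$ a twisting morphism from $C$ to $G$. Let $z\in C$ be a cycle whose image in $\ct(G)$ is a boundary, and let $a\in H_*(\ct G)$. There are an injection of dg Lie coalgebras $C\subset C'$ and a twisting morphism $\tau'$ extending $\tau$ such that:

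(i) $z$ is a boundary in $C'$;

(ii) $a$ lies in the image of $H_*(C')$;

(iii) $C'/C$ is regular and of countable dimension.
\end{prop}

\begin{proof}
We begin with the finitary setting.

\textbf{Step 1.} Choose $(Y,q)$, $\rho$ and $y_0\in Y$ with $\rho(e(y_0))=z$, by Lemma \ref{real}. The twisting morphism $\tau\rho$ gives a differential $D_Y$ on $G[[Y]]$. Choose $\xi\in\m$ with $\tau(z)\equiv d\xi$ modulo $\m^2$, and $\alpha\in\m$ representing $a$. By Lemma \ref{ideal} there is a $d$-stable ideal $I=(\eta)$ containing $\xi$, $\alpha$ and the constant terms of $D_Y(Y)$. Lemma \ref{koszul} provides $\psi:G[[Y]]\to G[[w]]$.

\textbf{Step 2.} We replace $\psi$ by an inclusion of variables. For each $y$ in a basis of $Y$, adjoin to both algebras variables $t_y$ and $t'_y$, with $|t_y'|=|y|$, $Dt_y=t'_y$ and $Dt'_y=0$. Adjoin one more such pair $t_\circ,t'_\circ$, with $|t_\circ|=0$.

On $G[[Y,t,t']]$, let $h$ be the $G$-linear derivation which sends $y$ to $t_y$ and kills the new variables. The derivation $\chi=Dh+hD$ commutes with $D$ and raises the order in $(t,t')$ by one. So $\exp(\chi)$ is an automorphism of dg $G$-algebras. Extend $\psi$ by the identity on $t,t'$, and let
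\[
\Psi:G[[Y]]\to G[[w,t,t']]
\]
be the restriction of $\psi\circ\exp(\chi)$. Since $\chi(y)=t_y'+h(D_Yy)$, the series $\Psi(y)$ has no constant term, and its linear term is $t'_y$ plus a $G$-linear combination of the $w$ and the $t$.

Let $Z$ be spanned by the $w_j$, the $t_y$, $t_\circ$ and $t'_\circ$. By the inverse function theorem, $\Psi$ and the identity of $Z$ define an isomorphism of $G$-algebras
\begin{equation}\label{coord}
G[[Y\oplus Z]]\cong G[[w,t,t']].
\end{equation}
We obtain a differential $D$ on $G[[Y\oplus Z]]$ which extends $D_Y$. Its constant terms lie in $I$, so its reduction $q'$ modulo $\m$ makes $\widehat S(Y\oplus Z)$ a formal algebra. Thus $D$ is a twisting morphism on $\mathfrak c(Y,Z)$ extending $\tau\rho$. We define $C'$ as the pushout
\[
C'=C\sqcup_{\mathfrak c(Y)}\mathfrak c(Y,Z),
\]
with the induced twisting morphism $\tau'$.

\textbf{Step 3.} Let $\bar I\subset\m/\m^2$ be the image of $I$. It is a subcomplex with basis $\eta$. Taking the constant term of $D$ modulo $\m^2$ gives a map of degree $-1$
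\[
c:(Y\oplus Z,q'_1)\to\bar I,
\]
which anticommutes with the differentials. Up to sign, it is the map induced by $\tau'e$.

We may compute $c$ on the right side of \eqref{coord}. Indeed, terms of order at least two in the variables, and linear terms with coefficients in $\m$, do not contribute to it. There $c$ sends $w_j$ to $\eta_j$ and kills the $t$ and $t'$. It is surjective with acyclic kernel, hence a quasi-isomorphism.

Now $c(y_0)=\pm d\xi$ is a boundary in $\bar I$, because $\xi\in I$. So $y_0$ is a boundary in $Y\oplus Z$, which proves (i). The class of $\alpha$ in $H_*(\bar I)$ comes from $H_*(Y\oplus Z)$, which proves (ii).

The dual of $C'/C$ is the Lie algebra of derivations of $\widehat S(Y\oplus Z)$ vanishing on $Y$. The bracket with $\lambda=\partial/\partial t_\circ$ differentiates the coefficients of such a derivation, and is therefore surjective. Its transpose is injective, which proves (iii).

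\textbf{Step 4.} We turn to the complete setting. Write $G=\widehat S(V)$ and split the complex of generators as $V=H\oplus T\oplus d_1T$, where $d_1$ is the linear part of $d$ and $H$ represents the homology. Replacing $d_1T$ by $dT$ is a change of coordinates. The closed ideal $J$ generated by $T$ and $dT$ is $d$-stable. The projection $G\to G/J=\widehat S(H)$ is a weak equivalence, and $\widehat S(H)=S^f(H)$ by admissibility.

Apply the finitary case to $G/J$. It remains to lift the resulting twisting morphism on $C'$ to $G$, extending $\tau$. Put $J_k=J\cap\m^k$. The complex $J_k/J_{k+1}$ is the kernel of $S^k(V)\to S^k(H)$, so it is acyclic. Choose a linear lift extending $\tau$. If its Maurer--Cartan defect lies in $J_k$, this defect defines a cycle in the acyclic complex $\Hom(C'/C,J_k/J_{k+1})$. After correcting the lift by an element of $\Hom(C'/C,J_k)$, the defect lies in $J_{k+1}$. The corrections converge because $G$ is complete.
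\end{proof}

\begin{proof}[Proof of Theorem \ref{coalg}]
The right adjoint exists by Lemma \ref{bar}. Apply Proposition \ref{key} to $C=BG$. Since $BG$ is terminal, there is a retraction $C'\to BG$ compatible with the twisting morphisms. By (i) and (ii), the map $H_*(BG)\to H_*(\ct G)$ is injective and surjective. So the counit is a weak equivalence. By the two-out-of-three property, $B$ preserves weak equivalences between admissible objects. By the triangle identity, the unit is a quasi-isomorphism on admissible objects.
\end{proof}

\section{The homotopy theory of Lie bialgebras}

We now prove the main theorems for Lie bialgebras.

\begin{thm}\label{bialg}
For Lie bialgebras, both functors in \eqref{chain} are homotopy equivalences on admissible objects.
\end{thm}

The second functor is treated by a cobar construction, which we carry out in the involutive case at the same time. For the first one we lift the adjunction of section 2.

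\subsection{The cobar construction}

\begin{prop}\label{cobar}
For Lie bialgebras and for involutive Lie bialgebras, the inclusion $\mathcal F\to\mathcal H$ has a left adjoint $\Omega$, and the unit $A\to\Omega A$ is an $\infty$-quasi-isomorphism. Consequently the inclusion is a homotopy equivalence, also on admissible objects.
\end{prop}

\begin{proof}
We treat the involutive case. For the other one, set $g=0$ and delete $\Delta$ and $\theta$ everywhere.

\textbf{Construction.} Let $(A,p)$ be a homotopy gebra and $V=s^{-1}A$. Let $E_{n,g}$ be a copy of $S^n(V)$ with degrees raised by $2(n+g-1)$, and let $E$ be the sum of the $E_{n,g}$ for $n\geq1$ and $g\geq0$. Consider the graded formal BV algebra
\[
\Omega A=R\bigl(\Lie(sE\oplus\theta sE)\bigr).
\]
The identifications $F_{n,g}:S^n(V)\to E_{n,g}$ form a finitary series $F$. By Lemma \ref{free}, composition with $F$ is a bijection from graded morphisms $\Omega A\to G$ to series from $A$ to $G$. By the same lemma, there is a unique compatible derivation $d$ of $\Omega A$ for which \eqref{MC} holds with $f=F$. In the finitary setting, the right side of \eqref{MC} lies in $\Omega A$ because finitary series are closed under composition.

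We check that $d^2=0$. Let $p'$ be the family of operations defined by $d$, the bracket and $\Delta$. Equation \eqref{MC} says that $F$ intertwines $u_p(\epsilon)$ and $u_{p'}(\epsilon)$. It therefore intertwines the two composites
\[
u(\epsilon)\circ u(\epsilon')\circ u(-\epsilon-\epsilon').
\]
For $p$ this composite is the identity. For $p'$ it is the algebra automorphism $1-\epsilon\epsilon'd^2$, since all the relations other than $d^2=0$ hold by construction. So $d^2$ vanishes on $E$. Being a compatible derivation, it vanishes everywhere.

A graded morphism $\Omega A\to G$ commutes with $d$ if and only if it does so on $E$, that is, if and only if the associated series satisfies \eqref{MC}. This proves the adjunction, with unit $F$.

\textbf{The unit.} Filter the dg Lie algebra $\ct(\Omega A)=\Lie(sE\oplus\theta sE)$ increasingly by weight. Here $E_{n,g}$ has weight $n+2g$, and $\theta$ adds $2$ to the weight.

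A graph contributing to $(F\triangleright p)_{n,g}$ has one vertex $p_{m,n',g'}$, joined by $m$ edges to $k\leq m$ vertices labelled by $F$. It gives a product of $k$ generators, of total weight
\[
n+2g-(n'+m+2g'-2k).
\]
Modulo $\m^2$, only the graphs with $k=1$ contribute to $dF_{n,g}$. They lower the weight, except for the one labelled by $p_{1,1,0}$. The graphs with $k=2$ contribute brackets to $d\Delta F_{n,g}=-\Delta dF_{n,g}$. These brackets have weight at most $n+2g+1$, which is less than the weight of $\Delta F_{n,g}$. The graphs with $k\geq3$ do not contribute.

The differential thus preserves the filtration. On the associated graded it anticommutes with $\theta$ and is given, with suspensions omitted, by
\[
dF_{n,g}=F_{n,g}\circ p_{1,1,0}-\theta F_{n,g-1}-\frac12\sum\pm[F_{n_1,g_1},F_{n_2,g_2}].
\]
The generators $E_{n,0}$ span a dg Lie subalgebra $\mathfrak l$ of the associated graded. In each weight, the filtration by bracket length is finite, and its associated graded retains only the first two terms above. The second term maps $E_{n,g}$ isomorphically onto $\theta E_{n,g-1}$ for $g\geq1$. Since the free Lie algebra functor preserves quasi-isomorphisms, the inclusion of $\mathfrak l$ is a quasi-isomorphism.

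Finally, $\mathfrak l$ is the cobar-bar resolution of the complex $A$ with zero bracket. So $A\to\mathfrak l$ is a quasi-isomorphism \cite{LV}. The weight filtration is bounded below and exhaustive, hence $A\to\ct(\Omega A)$ is a quasi-isomorphism. The last assertion follows from the triangle identities and the two-out-of-three property.
\end{proof}

\subsection{Lifting the bar construction, proof of Theorem \ref{bialg}}

Let $C$ be a dg Lie coalgebra. By Lemma \ref{free}, the differential of $R(C)$ extends to a compatible differential of $R(\Lie C)$. Since $[S^1,S^k]\subset S^k$, it sends generators into $S^1\oplus S^2$. So $\Lie(C)$ is a dg Lie bialgebra. This is the lift of the monad $\Lie$ to dg Lie coalgebras given by the distributive law, and its algebras are the dg Lie bialgebras \cite{FM,Ya}.

For a formal Gerstenhaber algebra $G$, Lemma \ref{free} also shows that a twisting morphism $C\to s\m$ extends uniquely to a twisting morphism $\Lie(C)\to s\m$ which is a map of Lie algebras.

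\begin{proof}[Proof of Theorem \ref{bialg}]
Let $G$ be a formal Gerstenhaber algebra, and let $\tau:BG\to s\m$ be the universal twisting morphism of its underlying formal algebra. The extension $\tilde\tau$ of $\tau$ to $\Lie(BG)$ corresponds to a unique coalgebra morphism
\[
\gamma:\Lie(BG)\to BG,\qquad\tau\gamma=\tilde\tau.
\]
Two coalgebra morphisms to $BG$ are equal as soon as their composites with $\tau$ are equal. The unit and associativity axioms for $\gamma$ hold after composition with $\tau$, so they hold. Thus $BG$ is a dg Lie bialgebra, and $\tau$ preserves brackets.

Let $L$ be a dg Lie bialgebra and $f:L\to BG$ a coalgebra morphism. Applying the same uniqueness to the two induced maps $\Lie(L)\to BG$, we see that $f$ preserves brackets if and only if $\tau f$ does. So $B$ is right adjoint to $R:\mathcal S\to\mathcal F$, with the same counit as in section 2. By Theorem \ref{coalg}, $R$ is a homotopy equivalence on admissible objects. Proposition \ref{cobar} completes the proof.
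\end{proof}

\section{The homotopy theory of involutive Lie bialgebras}

The Lie bialgebra $\Lie(C)$ is in general not involutive, so we need another construction for the first functor in \eqref{chain}.

\begin{thm}\label{inv}
For involutive Lie bialgebras, both functors in \eqref{chain} are homotopy equivalences on admissible objects.
\end{thm}

We first build a Lie bialgebra which is involutive up to a homotopy. We then divide by this homotopy.

\subsection{Weakly involutive Lie bialgebras}

\begin{defn}
A \emph{weakly involutive} Lie bialgebra is a dg Lie bialgebra $M$, with a square-zero derivation $\theta$ of degree $1$ of the bracket, such that $\Delta_0+\theta$ makes $R(M)$ a formal BV algebra.
\end{defn}

The relation $d\Delta+\Delta d=0$ can be checked on generators. Its quadratic part says that $\theta$ is a coderivation. Its linear part says that
\[
d\theta+\theta d=\omega,
\]
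where $\omega$ is a fixed nonzero multiple of $[-,-]\circ\delta$. The involutive Lie bialgebras are the examples with $\theta=0$.

The subspace $\theta M+d\theta M$ is a dg coideal, and so is the Lie ideal that it generates. The quotient $Q(M)$ of $M$ by this ideal is an involutive dg Lie bialgebra. The functor $Q$ commutes with filtered colimits, and $R(M)\to R(QM)$ is a morphism of formal BV algebras.

\begin{lem}\label{ext}
Let $M$ be weakly involutive, and let $M\subset C'=M\oplus W$ be an injection of dg Lie coalgebras, with a chosen graded complement $W$. Then
\[
M\langle C'\rangle=M*\Lie(W\oplus\theta W)
\]
has a unique weakly involutive structure extending those given on $M$ and on $C'$. A morphism of formal BV algebras $R(M\langle C'\rangle)\to G$ is the same as such a morphism $R(M)\to G$ together with an extension of its twisting morphism to $C'$.
\end{lem}

\begin{proof}
By Lemma \ref{free}, the differential of $R(C')$ extends uniquely to a compatible derivation $d$. Its square vanishes on $R(C')$, hence everywhere. The generators $v$ with $dv\in S^1\oplus S^2$ form a subspace which contains $s^{-1}C'$ and is stable under the bracket and under $\Delta$. So all generators have this property, and $M\langle C'\rangle$ is a dg Lie coalgebra. The universal property also follows from Lemma \ref{free}, since commutation with $d$ can be checked on $R(C')$.
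\end{proof}

\subsection{Regular extensions}

We will use two standard facts. First, a dg Lie algebra is a natural direct summand of its enveloping algebra, as a complex. Second, a coproduct of augmented dg associative algebras is a direct sum of tensor products of their augmentation ideals. Its homology is therefore given by the K\"unneth formula.

The next lemma is an instance of Anick's criterion for strongly free sets \cite{An}.

\begin{lem}\label{inert}
Let $W$ be a direct sum of regular graded Lie coalgebras. Equip the tensor algebra $T(W\oplus\theta W)$ with the differential $\partial w=0$, $\partial(\theta w)=\delta(w)$. Its homology is concentrated in $\theta$-degree zero, where the $\theta$-degree counts the letters in $\theta W$.
\end{lem}

\begin{proof}
By the K\"unneth formula we may assume that $W$ is regular and nonzero. Choose $a\in W$ with $\lambda(a)=1$, and put $W_0=\ker\lambda$ and $\iota=(\lambda\otimes\id)\delta$. The map $\iota$ is injective. It takes values in $W_0$, because $\delta$ is antisymmetric and $\lambda$ is even. We have
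\[
\delta(w)\in a\otimes\iota(w)+W_0\otimes W.
\]

Assign to each word a string of binary digits, by $a\mapsto1$, $W_0\mapsto0$ and $\theta W\mapsto10$. The differential preserves the length of the string and does not increase the string in the lexicographic order. This gives a finite filtration in each length. On the associated graded, the differential is $\theta w\mapsto a\otimes\iota(w)$.

Choose a complement of $\iota(W)$ in $W_0$. In a word, call \emph{block} a letter in $\theta W$ or two consecutive letters in $a\otimes\iota(W)$. Blocks cannot overlap, and the differential replaces a block of the first kind by a block of the second kind. So the associated graded complex splits as a direct sum, according to the positions of the blocks and the types of the other letters. A summand with at least one block has the acyclic complex $\theta W\to a\otimes\iota(W)$ as a tensor factor. The remaining summands have $\theta$-degree zero.
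\end{proof}

\begin{prop}\label{quot}
In the situation of Lemma \ref{ext}, suppose that $C'/M$ is a direct sum of regular graded Lie coalgebras, and put $M'=M\langle C'\rangle$. If $M\to QM$ is a quasi-isomorphism, then so is $M'\to QM'$.
\end{prop}

\begin{proof}
Put $L=QM$. Let $L'=L*\Lie(W\oplus\theta W)$ be the extension of $L$ associated with the pushout $L\sqcup_MC'$. The map of the statement factors as
\[
M'\to L'\to QL'=QM'.
\]
Filter $M'$ and $L'$ increasingly by weight, where $M$ and $L$ have weight $0$, $W$ has weight $1$ and $\theta W$ has weight $2$. Since $d(\theta w)=\omega(w)-\theta(dw)$, the differentials preserve the filtrations.

The associated graded of the first map is $M*\mathfrak e\to L*\mathfrak e$. Here $\mathfrak e=\Lie(W\oplus\theta W)$ carries the differential determined by the quotient coalgebra $C'/M$. This map is a quasi-isomorphism by the two facts recalled above. Hence so is $M'\to L'$.

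On $L'$ the operator $\theta$ kills $L$. So we can write $d=d'+d''$, where $d''$ preserves the $\theta$-degree, and $d'$ is the derivation which kills $L$ and $W$ and sends $\theta w$ to $\omega(w)$. The homology of $d'$ in $\theta$-degree zero is
\[
(L*\Lie(W))/(\omega(W))=QL'.
\]

We claim that $d'$ has no homology in positive $\theta$-degree on the part $F_kL'$ of weight at most $k$. It is enough to check this on the associated graded. Its enveloping algebra is $U(L)*T(W\oplus\theta W)$, with zero differential on $U(L)$ and a nonzero multiple of $\partial$ on the second factor. The claim follows from Lemma \ref{inert}.

The bicomplex $F_kL'$ involves only finitely many $\theta$-degrees. It is therefore quasi-isomorphic to its $d'$-homology in $\theta$-degree zero. Passing to the colimit over $k$, we find that $L'\to QL'$ is a quasi-isomorphism.
\end{proof}

\subsection{The rectification functor, proof of Theorem \ref{inv}}

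We use a variant of the small object argument. Fix a graded vector space $\mathbb W$ of countably infinite dimension in each degree. Let $M$ be weakly involutive, with a morphism of formal BV algebras $R(M)\to G$. A \emph{cell} consists of:

(i) a graded subspace $W\subset\mathbb W$;

(ii) a dg Lie coalgebra structure on $M\oplus W$ for which $M$ is a subcoalgebra with regular quotient;

(iii) an extension to $M\oplus W$ of the twisting morphism of $M$.

The cells form a set. Amalgamating all of them along $M$ gives a dg Lie coalgebra $C'$ with a twisting morphism to $G$. We put $M^+=M\langle C'\rangle$. By Lemma \ref{ext}, it comes with a morphism $R(M^+)\to G$. A morphism of pairs $(M,G)$ sends a cell, by pushout, to a cell with the same $W$. So this construction is functorial.

\begin{proof}[Proof of Theorem \ref{inv}]
By Proposition \ref{cobar}, only the functor $R$ remains to be treated. Let $L$ be an involutive dg Lie bialgebra, with a morphism $R(L)\to G$ to an admissible formal BV algebra. Put $M_0=L$ and $M_{n+1}=M_n^+$, and let $M(L,G)$ be the colimit.

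The map $M(L,G)\to\ct(G)$ is a quasi-isomorphism. Indeed, by Proposition \ref{key}, every homology class of $\ct(G)$ comes from $M_1$, and every cycle of $M_n$ which bounds in $\ct(G)$ bounds in $M_{n+1}$. The map $M(L,G)\to QM(L,G)$ is also a quasi-isomorphism, by Proposition \ref{quot} and induction on $n$.

Define $\Gamma(G)=QM(0,G)$. We have natural weak equivalences of formal BV algebras
\[
R(\Gamma G)\longleftarrow R(M(0,G))\longrightarrow G.
\]
In particular, $\Gamma$ preserves admissibility and weak equivalences. For admissible $L$, the identity of $R(L)$ gives natural morphisms of involutive dg Lie bialgebras
\[
L\longrightarrow QM(L,R(L))\longleftarrow QM(0,R(L))=\Gamma(R(L)).
\]
They are quasi-isomorphisms by the two-out-of-three property. So $\Gamma$ is a homotopy inverse of $R$.
\end{proof}

This completes the proofs of Theorems \ref{A} and \ref{B}.

\section{The limits of rectification}

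We prove Theorem \ref{C}. A homotopy Lie coalgebra becomes a homotopy gebra of either of the other two types when the remaining operations are set to zero. Every homotopy gebra has an underlying homotopy Lie coalgebra. It is therefore enough to treat Lie coalgebras. We work in the complete setting. There, every $\infty$-quasi-isomorphism has a homology inverse \cite[Theorem 4.18]{HLV1}, so a zigzag can be replaced by a single arrow in either direction.

\begin{proof}[Proof of Theorem \ref{C} (i)]
Let $G$ be the completed symmetric algebra on variables $x_n$ of degree $0$, for $n\geq2$, and one variable $\xi$ of degree $1$. Put
\[
dx_n=0,\qquad d\xi=P=\sum_{n\geq2}x_n^n.
\]
The space $\ct(G)$ lies in degrees $1$ and $2$.

Suppose that a twisting morphism $\tau$ defines a weak equivalence $R(C)\to G$. Then there is a cycle $z\in C$ with $\tau(z)=u\xi$, where $u$ is an invertible series in the $x_n$. Since $\delta(z)$ is a finite sum, the Maurer--Cartan equation gives
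\[
P=\sum_{i=1}^ra_ib_i,
\]
where the $a_i$ and $b_i$ are series in the $x_n$ without constant term.

Set $x_n=0$ for $n>2r+2$. In the local ring $\K[[x_2,\dots,x_{2r+2}]]$, the proper ideal generated by the $2r$ elements $a_i,b_i$ contains all the derivatives $\partial P/\partial x_n=nx_n^{n-1}$. It therefore has height $2r+1$. This contradicts Krull's height theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C} (ii)]
Let $\mathfrak s$ be the string $L_\infty$-algebra \cite{BC}. It has $\mathfrak{sl}_2$ in degree $0$ and a trivial module $\K$ in degree $1$, and its ternary bracket is the Cartan cocycle. Its dual is a homotopy Lie coalgebra of dimension four.

Suppose that there is an $\infty$-quasi-isomorphism $C\to\mathfrak s^*$, where $C$ is a union of finite dimensional dg subcoalgebras. One of these subcoalgebras surjects on homology. Dually, we get an $L_\infty$-morphism $j:\mathfrak s\to\mathfrak b$ to a finite dimensional dg Lie algebra, which is injective on homology.

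Let $\pi:\mathfrak b\to\mathfrak h$ be an $L_\infty$-quasi-isomorphism to a minimal model. The ternary bracket of $\mathfrak h$ restricts to a class in $H^3(\mathfrak{sl}_2;\mathfrak h_1)$. By the relation of arity three for $\pi j$, this class is the image of the Cartan class under the inclusion $\K\subset\mathfrak h_1$. This inclusion of $\mathfrak{sl}_2$-modules splits by Weyl's theorem, so the class is nonzero.

On the other hand, by Levi's theorem, the inclusion $\mathfrak{sl}_2\subset H_0(\mathfrak b)$ lifts to the Lie algebra of cycles of degree zero. This gives a morphism of dg Lie algebras $\sigma:\mathfrak{sl}_2\to\mathfrak b$. The relation of arity three for $\pi\sigma$ says that the same class is zero, a contradiction.
\end{proof}

\end{document}
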